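# Soundness with Indefinite Causal Orders: a Short Proof by Fixing All Measurement Outcomes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barsse, Péchoux and Perdrix have designed a linear higher-order language that combines indefinite causal orders with measurement. Their soundness theorem equates two sums of completely positive maps, indexed by sets of partial assignments of measurement outcomes. We give a short, self-contained proof. Once every measurement device has been assigned an outcome, a term has one linear map and one valuation. A single substitution lemma governs both, and soundness follows by inspecting six redexes. We also show that the printed statement needs two corrections. One subscript is misprinted, and one kind of reduction step must be excluded. That kind of step never occurs in the execution of a well-typed program.

## 1 Introduction

### 1.1 Context and Motivations

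In the *quantum switch* [Chiribella et al. 2013], a qubit decides coherently in which order two operations are applied. A measurement inside one of these operations appears in both branches of the superposition, and its two appearances must return the same outcome.

Barsse, Péchoux and Perdrix [2026], henceforth BPP, enforce this by labelling each measurement with a *device reference* and storing outcomes in a *memory function*. They interpret a superposition of terms as a completely positive map with one Kraus operator per *valuation*. A valuation is a partial assignment of outcomes that is just large enough to resolve the measurements.

Their soundness theorem [BPP, Section 5.3] says that reduction preserves this map, conditionally on the outcomes observed. Their proof [BPP, Appendix D] has two parts. The first matches the sets of valuations before and after a step, and is stated as an observation. The second matches the Kraus operators by induction on the reduction rules in a categorical semantics, and is written out for the measurement rule. In this paper, we obtain both parts from one elementary argument.

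### 1.2 Overview

**Total assignments.** We fix an outcome $\omega(d)$ for every device $d$, used or not. Exactly one valuation of a term $M$ agrees with $\omega$, and we call it the *record* $r_\omega(M)$. We therefore never have to compute with sets of valuations.

**Substitution.** The value $[M]_\omega$ and the record satisfy
$$[M\{N/x\}]_\omega=[M]_\omega^{\,x:=[N]_\omega},\qquad r_\omega(M\{N/x\})=r_\omega(M)\sqcup r_\omega(N).$$
These identities settle the two $\beta$-rules. They also settle all eight congruence rules at once, because an evaluation context is a term with one extra linear variable. The four remaining redexes take a line each.

### 1.3 Summary of Contributions

**Soundness.** We prove
$$\llbracket\Delta;\vec M;A\rrbracket_{\mathrm{Mem}(\vec M')}=\llbracket\Delta;\vec M';A\rrbracket$$
for reductions $\vec M\twoheadrightarrow\vec M'$ of open configurations of any type (Theorem 5.3). No lemma of BPP is used, and subject reduction is obtained along the way.

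**Two necessary corrections.** The statement printed in BPP is false as it stands.

1. It has $\mathrm{Mem}(\vec M)$ in the subscript (Example 5.4). This is a misprint, since BPP's own proof uses $\mathrm{Mem}(\vec M')$.
2. The equation can fail when the step contracts a $\mathtt{qcase}$ whose branches have different valuations (Example 5.5). The observation in BPP's proof does not hold for such steps.

We prove the equation for every other step, and show that programs never take the exceptional ones. The identity between linear maps for fixed $\omega$ holds for every step.

### 1.4 Related Work

The language, its semantics and the plan of comparing the two sums term by term are due to BPP. Resolving all random choices in advance is a standard technique in probabilistic semantics [Kozen 1981; Amorim et al. 2021]. Named choices with a shared outcome appear in [Dal Lago et al. 2020].

Deducing soundness from substitution and linearity is also standard; see [Díaz-Caro and Miguez 2026] for a recent quantum instance. Our treatment of evaluation contexts is a form of the replacement argument of Wright and Felleisen [1994]. What we add is the record, which lets this argument handle valuations together with Kraus operators.

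Hirata and Tsukada [2026] independently propose a closely related language, and prove soundness for a different, circuit-based operational semantics. The overcounting in Example 5.5 is of the kind that the normalizing factors of Bădescu and Panangaden [2015] compensate for.

## 2 The Linear Language

Sections 2 and 3 recall the definitions of BPP that the theorem involves.

### 2.1 Syntax

Let $\mathbb D$ be a countably infinite set of device references. *Terms* (BPP's execution terms) and *types* are given by
$$
\begin{aligned}
M,N,P::={}&x\mid()\mid|k\rangle\mid U\mid\lambda x.M\mid MN\mid\langle M,N\rangle\mid\mathtt{let}\ \langle x,y\rangle=M\ \mathtt{in}\ N\\
&\mid M;N\mid\mathtt{meas}\ d\triangleright P\,\{M_0\mid M_1\}\mid\mathtt{qcase}\ P\,\{M_0\mid M_1\},\\
A,B::={}&\mathbf 1\mid\mathrm q\mid A\otimes B\mid A\multimap B.
\end{aligned}
$$
Here $k\in\{0,1\}$, $d\in\mathbb D$, and $U=(u_{jk})$ is a $2\times2$ unitary. We call $M_0,M_1$ the *branches*. We write $\mathrm q^1=\mathrm q$ and $\mathrm q^{n+1}=\mathrm q\otimes\mathrm q^n$.

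### 2.2 Linear Type System

We treat typing contexts as unordered, and write $\Delta,\Delta'$ for a disjoint union. The rules are:
$$x:A\vdash x:A\qquad\vdash():\mathbf 1\qquad\vdash|k\rangle:\mathrm q\qquad\vdash U:\mathrm q\multimap\mathrm q$$

$$\frac{\Delta,x:A\vdash M:B}{\Delta\vdash\lambda x.M:A\multimap B}\qquad
\frac{\Delta\vdash M:A\multimap B\quad\Delta'\vdash N:A}{\Delta,\Delta'\vdash MN:B}\qquad
\frac{\Delta\vdash M:A\quad\Delta'\vdash N:B}{\Delta,\Delta'\vdash\langle M,N\rangle:A\otimes B}$$

$$\frac{\Delta\vdash M:A\otimes B\quad\Delta',x:A,y:B\vdash N:C}{\Delta,\Delta'\vdash\mathtt{let}\ \langle x,y\rangle=M\ \mathtt{in}\ N:C}\qquad
\frac{\Delta\vdash M:\mathbf 1\quad\Delta'\vdash N:A}{\Delta,\Delta'\vdash M;N:A}$$

$$\frac{\Delta\vdash P:\mathrm q\quad\Delta'\vdash M_k:A\ \ (k=0,1)}{\Delta,\Delta'\vdash\mathtt{meas}\ d\triangleright P\,\{M_0\mid M_1\}:A}\qquad
\frac{\Delta\vdash P:\mathrm q\quad\Delta'\vdash M_k:A\multimap\mathrm q^n\ \ (k=0,1)}{\Delta,\Delta'\vdash\mathtt{qcase}\ P\,\{M_0\mid M_1\}:A\multimap\mathrm q^{n+1}}$$

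A *program* is a well-typed term with pairwise distinct device references and no measurement inside a branch of a $\mathtt{qcase}$. Programs are the liftings of BPP's well-typed source terms. Measurements can enter the branches later, by substitution.

## 3 Operational Semantics

### 3.1 Configurations

A *memory function* is a finite partial map from $\mathbb D$ to $\{0,1\}$. The empty one is $[\bot]$. For partial maps, $\sigma\preceq\nu$ means that $\nu$ extends $\sigma$. We write $\sigma\parallel\nu$ if they are *consistent*, that is, agree wherever both are defined. Their union is then $\sigma\sqcup\nu$.

A *configuration of type* $(\Delta,A)$ is a finite formal sum $\vec M=\sum_i\alpha_i\cdot M_i^{\sigma_i}$, where $\alpha_i\in\mathbb C$, $\Delta\vdash M_i:A$, and the memory functions $\sigma_i$ are pairwise consistent. Equal summands may be merged, but summands with coefficient zero are kept. We set $\mathrm{Mem}(\vec M)=\bigsqcup_i\sigma_i$ and identify a term $M$ with $1\cdot M^{[\bot]}$.

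BPP also require $\sigma_i$ to be undefined on the devices of $M_i$. We will not need this assumption.

### 3.2 Reduction Rules

Syntactic values and evaluation contexts are given by
$$
\begin{aligned}
V,W::={}&\lambda x.M\mid()\mid\langle V,W\rangle\mid U\mid|k\rangle,\\
E::={}&[\,]\mid EV\mid ME\mid\langle E,V\rangle\mid\langle M,E\rangle\mid\mathtt{let}\ \langle x,y\rangle=E\ \mathtt{in}\ M\mid E;M\\
&\mid\mathtt{meas}\ d\triangleright E\,\{M_0\mid M_1\}\mid\mathtt{qcase}\ E\,\{M_0\mid M_1\}.
\end{aligned}
$$
The hole never lies under a binder or inside a branch. There are six contractions:
$$
\begin{array}{lrcl}
(\beta)&(\lambda x.M)V&\to&M\{V/x\}\\
(\mathrm{let})&\mathtt{let}\ \langle x,y\rangle=\langle V,W\rangle\ \mathtt{in}\ N&\to&N\{V/x,W/y\}\\
(\mathrm{seq})&();N&\to&N\\
(\mathrm{un})&U|k\rangle&\to&u_{0k}\cdot|0\rangle+u_{1k}\cdot|1\rangle\\
(\mathrm m_k)&\mathtt{meas}\ d\triangleright|k'\rangle\,\{M_0\mid M_1\}&\to&\delta_{k,k'}\cdot M_k^{[d\mapsto k]}\\
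(\mathrm{qc})&\mathtt{qcase}\ |k\rangle\,\{M_0\mid M_1\}&\to&\lambda t.\langle|k\rangle,M_k\,t\rangle\quad(t\text{ fresh}).
\end{array}
$$
Each has the form $R\to\sum_j\beta_j\cdot R_j^{\mu}$ with a nonempty sum, and $\mu=[\bot]$ except in $(\mathrm m_k)$. Each of BPP's eight congruence rules adds one layer of $E$, and their rule $(sup)$ selects a summand. Thus every reduction step has the form
$$\vec M=\alpha\cdot E[R]^\sigma+\vec P\quad\twoheadrightarrow\quad\vec M'=\sum_j\alpha\beta_j\cdot E[R_j]^{\sigma\sqcup\mu}+\vec P,\tag{1}$$
where $\sigma$, $\mu$ and $\mathrm{Mem}(\vec P)$ are pairwise consistent and $E[R]^\sigma$ is not a summand of $\vec P$.

## 4 Denotational Semantics

Types denote finite-dimensional Hilbert spaces:
$$[\mathbf 1]=\mathbb C,\qquad[\mathrm q]=\mathbb C^2,\qquad[A\otimes B]=[A]\otimes[B],\qquad[A\multimap B]=\mathcal L([A],[B]).$$

Fix a *total assignment* $\omega:\mathbb D\to\{0,1\}$. An *environment* gives each variable $x:B$ a vector in $[B]$. In an environment $\rho$, a term $\Delta\vdash M:A$ has a *value* $[M]_\omega\in[A]$, defined below. We leave $\rho$ implicit, indicate updates to it by a superscript, and drop $\omega$ when it is fixed.
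$$
\begin{aligned}
{}[x]=\rho(x),\qquad[()]&=1,\qquad[\,|k\rangle\,]=|k\rangle,\qquad[U]=U,\\
[\lambda x.M]&=\bigl(a\mapsto[M]^{x:=a}\bigr),\\
[MN]&=[M]\bigl([N]\bigr),\\
[\langle M,N\rangle]&=[M]\otimes[N],\\
[\mathtt{let}\ \langle x,y\rangle=M\ \mathtt{in}\ N]&=\bigl(a\otimes b\mapsto[N]^{x:=a,\,y:=b}\bigr)\bigl([M]\bigr),\\
[M;N]&=[M]\cdot[N],\\
[\mathtt{meas}\ d\triangleright P\,\{M_0\mid M_1\}]&=\bigl(\langle k|[P]\bigr)\cdot[M_k]\qquad\text{with }k=\omega(d),\\
[\mathtt{qcase}\ P\,\{M_0\mid M_1\}]&=\Bigl(a\mapsto\sum_{k}\bigl(\langle k|[P]\bigr)\cdot|k\rangle\otimes[M_k]\,(a)\Bigr).
\end{aligned}
$$

Each compound clause is linear in each immediate subterm, if a pair of branches counts as one argument. By typing, each variable of $\Delta$ belongs to exactly one argument. So the recursion produces a multilinear function of the variables of $\Delta$, which also justifies the clauses for $\lambda$ and $\mathtt{let}$. We regard $[M]_\omega$ as a linear map $[\Delta]\to[A]$, where $[\Delta]$ is the tensor product of the spaces of the variables.

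These are BPP's clauses evaluated on pure tensors. Under the identification $[A]^*\otimes[B]=\mathcal L([A],[B])$, their $\phi$ is currying, $\phi^{-1}(1)$ is evaluation, and $(I\otimes U)\circ\eta$ is $U$. Their operators $\mathfrak m_k$ and $\mathfrak q$ give the last two clauses.

The notation presupposes that $[M]_\omega$ does not depend on the derivation of $\Delta\vdash M:A$. For completeness, Appendix B checks this.

## 5 Soundness

### 5.1 Valuations

For sets of memory functions, put
$$\Theta\sqcup\Xi=\{\sigma\sqcup\nu:\sigma\in\Theta,\ \nu\in\Xi,\ \sigma\parallel\nu\}.$$
BPP define this operation when all pairs are consistent. The formula above agrees with theirs in that case, and also covers branches that share a device, as in the quantum switch.

The set $\Omega(M)$ of *valuations* is defined by
$$\Omega(\mathtt{meas}\ d\triangleright P\,\{M_0\mid M_1\})=\Omega(P)\sqcup\bigcup_{k}\bigl(\{[d\mapsto k]\}\sqcup\Omega(M_k)\bigr).$$
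For any other term, it is the $\sqcup$ of the sets of the immediate subterms, or $\{[\bot]\}$ if there are none.

We define the *record* $r_\omega(M)\preceq\omega$ by
$$r_\omega(\mathtt{meas}\ d\triangleright P\,\{M_0\mid M_1\})=r_\omega(P)\sqcup[d\mapsto k]\sqcup r_\omega(M_k)\qquad\text{with }k=\omega(d).$$
For any other term, it is the union of the records of the immediate subterms, or $[\bot]$ if there are none. The record is exactly the part of $\omega$ that is read when computing $[M]_\omega$.

**Lemma 5.1 (Records).** *The record $r_\omega(M)$ is the unique element of $\Omega(M)$ that $\omega$ extends.*

Call a $\mathtt{qcase}$ *balanced* if its branches satisfy $\Omega(M_0)=\Omega(M_1)$. By Lemma 5.1, this is equivalent to $r_\omega(M_0)=r_\omega(M_1)$ for all $\omega$. A term is *fully balanced* if every $\mathtt{qcase}$ in it is balanced.

**Lemma 5.2 (Substitution).** *Let $\Delta,x:B\vdash M:A$ and $\Delta'\vdash N:B$, with $\Delta$ and $\Delta'$ disjoint. Then $\Delta,\Delta'\vdash M\{N/x\}:A$, and for every $\omega$,*
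$$[M\{N/x\}]_\omega=[M]_\omega^{\,x:=[N]_\omega},\qquad r_\omega(M\{N/x\})=r_\omega(M)\sqcup r_\omega(N).$$
*If $M$ and $N$ are fully balanced, so is $M\{N/x\}$.*

Both lemmas are proved in Appendix A.

### 5.2 Interpretation of Configurations

For a nonempty configuration $\vec M=\sum_i\alpha_i\cdot M_i^{\sigma_i}$ of type $(\Delta,A)$, set
$$\Omega(\vec M)=\bigcap_i\bigl(\{\sigma_i\}\sqcup\Omega(M_i)\bigr),\qquad[\vec M]_\omega=\sum_i\alpha_i[M_i]_\omega.$$
If $\omega$ extends both $\nu$ and $\mathrm{Mem}(\vec M)$, Lemma 5.1 gives
$$\nu\in\Omega(\vec M)\iff\nu=\sigma_i\sqcup r_\omega(M_i)\ \text{ for every }i.\tag{2}$$
When this holds, the clauses of Section 4 read only outcomes on which $\nu$ is defined. BPP's operator $[\vec M]_\nu$, which runs these clauses with $\nu$ in place of $\omega$, is therefore equal to $[\vec M]_\omega$.

For $\theta\parallel\mathrm{Mem}(\vec M)$, BPP define
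$$\llbracket\Delta;\vec M;A\rrbracket_\theta=\sum_{\nu\in\Omega(\vec M),\ \nu\parallel\theta}[\vec M]_\nu\,(\cdot)\,[\vec M]_\nu^\dagger,$$
and omit the subscript when $\theta=[\bot]$. Every valuation of $\vec M$ extends $\mathrm{Mem}(\vec M)$, so
$$\llbracket\Delta;\vec M;A\rrbracket_{\mathrm{Mem}(\vec M)}=\llbracket\Delta;\vec M;A\rrbracket.\tag{3}$$

### 5.3 Main Result

Call a step (1) *exceptional* if its redex $R$ is a $\mathtt{qcase}$ that is not balanced.

**Theorem 5.3 (Soundness).** *Let $\vec M$ have type $(\Delta,A)$, and let $\vec M\twoheadrightarrow\vec M'$. Then $\vec M'$ has type $(\Delta,A)$, and the following hold.*

*(a) For every total assignment $\omega\succeq\mathrm{Mem}(\vec M')$, we have $[\vec M]_\omega=[\vec M']_\omega$.*

*(b) If the step is not exceptional, then $\llbracket\Delta;\vec M;A\rrbracket_\theta=\llbracket\Delta;\vec M';A\rrbracket_\theta$ for every memory function $\theta\succeq\mathrm{Mem}(\vec M')$. In particular, by (3),*
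$$\llbracket\Delta;\vec M;A\rrbracket_{\mathrm{Mem}(\vec M')}=\llbracket\Delta;\vec M';A\rrbracket.$$

*(c) If $\vec M$ is reachable from a program, or from any configuration of fully balanced terms, then the step is not exceptional.*

The proof is in Appendix A. Memory only grows along an execution, so (b) applies at every step with $\theta$ equal to the last memory. Hence, for every program $\Delta\vdash M:A$,
$$M\twoheadrightarrow^*\vec N\quad\Longrightarrow\quad\llbracket\Delta;M;A\rrbracket_{\mathrm{Mem}(\vec N)}=\llbracket\Delta;\vec N;A\rrbracket.$$

The next two examples show that both departures from the printed statement are needed.

**Example 5.4 (The subscript).** Rule $(\mathrm m_1)$ gives
$$\mathtt{meas}\ d\triangleright|0\rangle\,\{()\mid()\}\twoheadrightarrow0\cdot()^{[d\mapsto1]}.$$
With the subscript $\mathrm{Mem}(\vec M)=[\bot]$, the left side denotes $|\langle0|0\rangle|^2+|\langle1|0\rangle|^2=1$. The right side denotes $0$.

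**Example 5.5 (An exceptional step).** Let $I$ be the identity gate, and consider
$$\mathtt{qcase}\ |0\rangle\,\bigl\{I\mid\lambda c.\,\mathtt{meas}\ d\triangleright c\,\{|0\rangle\mid|1\rangle\}\bigr\}\ \twoheadrightarrow\ \lambda t.\langle|0\rangle,I\,t\rangle.$$
Both sides are well formed in the sense of BPP, have type $\mathrm q\multimap\mathrm q^2$, and have empty memory. For every $\omega$, both have the nonzero value $K=(a\mapsto|0\rangle\otimes a)$, viewed as a vector of $[\mathrm q\multimap\mathrm q^2]$.

The left side has two valuations, $[d\mapsto0]$ and $[d\mapsto1]$, while the right side has only $[\bot]$. Their denotations are $2K(\cdot)K^\dagger$ and $K(\cdot)K^\dagger$.

## Appendix A. Proof of Soundness

**Proof of Lemma 5.1.** A union is extended by $\omega$ exactly when its components are, and any two restrictions of $\omega$ are consistent. So keeping only the elements that $\omega$ extends commutes with $\sqcup$ on sets. In the measurement clause, this deletes the alternative $k\ne\omega(d)$. The recursion defining $\Omega(M)$ thus becomes the recursion defining $\{r_\omega(M)\}$. ∎

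**Proof of Lemma 5.2.** Rename the bound variables of $M$ away from $x$ and $\Delta'$, and argue by induction on $M$. The case $M=x$ is immediate. Otherwise, the typing rule places $x$ in exactly one immediate subterm, or in exactly the two branches. Apply the induction hypothesis there. The other subterms are unchanged, and their values do not depend on $x$. Reapplying the same typing rule and the same semantic clause gives the typing judgment and the first identity.

At least one subterm containing $x$ takes part in the union defining $r_\omega(M)$. Indeed, the only subterm ever omitted is one branch of a measurement, and the other branch has the same variables. Each participating subterm that contains $x$ gains $r_\omega(N)$. Since $\sqcup$ is idempotent, the second identity follows.

Finally, if $M$ is a $\mathtt{qcase}$, the records of its branches either both gain $r_\omega(N)$ or are both unchanged. With the induction hypothesis, this preserves full balance. ∎

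**Proof of Theorem 5.3.** Write the step as in (1). Let $\omega\succeq\mu$ be any total assignment, and write $r$ for $r_\omega$. We claim that $\Delta\vdash E[R_j]:A$ for every $j$, that
$$\bigl[E[R]\bigr]=\sum_j\beta_j\bigl[E[R_j]\bigr],\tag{4}$$
and that, unless the step is exceptional,
$$r(E[R])=\mu\sqcup r(E[R_j])\quad\text{for every }j.\tag{5}$$

*Redexes.* Suppose first that $E=[\,]$. The definitions give the following, where row $(\mathrm m_k)$ uses $\omega(d)=k$:
$$
\begin{array}{l|l|l}
\text{rule}&[R]&r(R)\\ \hline
(\beta)&[M]^{x:=[V]}&r(M)\sqcup r(V)\\
(\mathrm{let})&[N]^{x:=[V],\,y:=[W]}&r(N)\sqcup r(V)\sqcup r(W)\\
(\mathrm{seq})&[N]&r(N)\\
(\mathrm{un})&u_{0k}|0\rangle+u_{1k}|1\rangle&[\bot]\\
(\mathrm m_k)&\delta_{k,k'}[M_k]&[d\mapsto k]\sqcup r(M_k)\\
(\mathrm{qc})&a\mapsto|k\rangle\otimes[M_k]\,(a)&r(M_0)\sqcup r(M_1)
\end{array}
$$
In the first two rows, the claim is Lemma 5.2, applied once and twice respectively. In the other four, typing is preserved because constants have empty context, and (4) and (5) are read off the table. In the last row, the reduct has record $r(M_k)$, which equals $r(M_0)\sqcup r(M_1)$ when $R$ is balanced.

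*Contexts.* For general $E$, the hole is under no binder and in no branch. We may therefore replace the derivation of $R$ by the axiom for a fresh variable $z$ of the same type, which types $E[z]$. For $T=R$ or $T=R_j$, we have $E[T]=E[z]\{T/z\}$. Lemma 5.2 gives $\Delta\vdash E[T]:A$ and
$$\bigl[E[T]\bigr]=\bigl[E[z]\bigr]^{z:=[T]},\qquad r(E[T])=r(E[z])\sqcup r(T).$$
The first expression is linear in $[T]$. So (4) and (5) pass from $R$ to $E[R]$, which proves the claim.

*Part (a).* Since $\mathrm{Mem}(\vec M')\succeq\mu$, equation (4) applies. Multiply it by $\alpha$ and add $[\vec P]_\omega$.

*Part (b).* Let $\nu\parallel\theta$ be any memory function, and choose a total assignment $\omega\succeq\nu\sqcup\theta$. It extends $\mathrm{Mem}(\vec M')=\mathrm{Mem}(\vec M)\sqcup\mu$. By (5),
$$\sigma\sqcup r(E[R])=(\sigma\sqcup\mu)\sqcup r(E[R_j])\quad\text{for every }j.$$
There is at least one $j$, and $\vec P$ is common to both configurations. So (2) shows that $\nu\in\Omega(\vec M)$ if and only if $\nu\in\Omega(\vec M')$. For such $\nu$, part (a) gives
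$$[\vec M]_\nu=[\vec M]_\omega=[\vec M']_\omega=[\vec M']_\nu.$$
The two sums therefore agree term by term.

*Part (c).* A program is fully balanced, since the branches of each $\mathtt{qcase}$ have empty records. It remains to see that reduction preserves full balance. If $E[R]$ is fully balanced, so are $R$ and $E[z]$, because the hole is in no branch. Each $R_j$ is built from subterms of $R$ by substitution and by constructors other than $\mathtt{qcase}$. By Lemma 5.2, $R_j$ is fully balanced, and then so is $E[R_j]=E[z]\{R_j/z\}$. ∎

## Appendix B. Independence of the Typing Derivation

We use a logical relation in the style of Reynolds [1983]. For any two types $A,A'$, define a linear subspace of $[A]\oplus[A']$, writing $a\sim a'$ for membership:

- If both types are $\mathbf 1$, or both are $\mathrm q$, it is equality.
- If both are tensor types, it is spanned by the pairs $(a\otimes b,\,a'\otimes b')$ with $a\sim a'$ and $b\sim b'$.
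- If both are function types, $f\sim f'$ means that $a\sim a'$ implies $f(a)\sim f'(a')$.
- Otherwise it is zero.

By induction on $A$, the relation is equality when $A=A'$. So it suffices to show that any two typing derivations of a term $M$ give related values in pointwise related environments.

We argue by induction on $M$, noting that both derivations end with the same rule. Variables and constants are immediate. Abstraction, application and pairing follow from the definition of $\sim$. For $\mathtt{let}$, expand the pair of values of the first subterm as a linear combination of spanning pairs, and apply the induction hypothesis to the body at each of them.

For sequencing, $\mathtt{meas}$ and $\mathtt{qcase}$, the first subterm has the same ground type in both derivations, so its two values are equal. The results are then linear combinations of related vectors with the same coefficients, in the case of $\mathtt{qcase}$ after application to related arguments. Hence they are related. ∎
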